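\documentclass[11pt,letterpaper,oneside]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathcal{T}(S)}
\newcommand{\cc}{\mathcal{C}(S)}
\newcommand{\dC}{d_{\mathcal{C}}}
\newcommand{\dL}{d_{\mathrm{Th}}}
\newcommand{\GL}{\mathcal{G}}
\newcommand{\HH}{\mathbb{H}}
\DeclareMathOperator{\I}{i}

\begin{document}

\title{A short proof of the shadow theorem for Thurston geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lenzhen, Rafi and Tao proved that the systoles along a Thurston geodesic in
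Teichm\"uller space trace out a reparametrized quasi-geodesic in the curve
graph. We give a short proof by averaging, which needs only the formula for
the Thurston metric in terms of lengths of curves. It shows more: for any
three hyperbolic surfaces, the defect in the triangle inequality for their
systoles is bounded linearly by the corresponding defect in the Thurston
metric.
\end{abstract}

\maketitle

\section{Introduction}

Thurston's asymmetric metric $\dL$ on the Teichm\"uller space $\T$ records
the largest factor by which a curve is stretched in passing from one
hyperbolic surface to another \cite{Thu86}. Two points are always joined by
a geodesic, but often by many, and these can stray arbitrarily far from one
another \cite[Theorem 1.1]{LRT15}.

The picture is more rigid in the curve graph $\cc$. The \emph{shadow} of a
path in $\T$ is obtained by replacing each surface with its systole.
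Shadows are reparametrized quasi-geodesics for Teichm\"uller geodesics
\cite{MM99}, and also for lines of minima \cite{CRS08} and grafting rays
\cite{CDR12}. Lenzhen, Rafi and Tao established the same for the Thurston
metric.

\begin{theorem}[{\cite[Theorem 1.2]{LRT15}}] \label{Thm:Shadow}
Let $S$ be a connected oriented surface of genus $g$ with $p$ punctures,
where $3g+p\ge4$. There is a constant $K$, depending only on $S$, such that
every Thurston geodesic in $\T$ has a reparametrized $K$--quasi-geodesic as
its shadow in $\cc$.
\end{theorem}

Their proof singles out the curves that follow the maximally stretched
lamination both geometrically and topologically. It shows, by estimates in
collars and pairs of pants, that this property persists along the geodesic,
and then builds a retraction of $\cc$ onto the shadow. The same method is
extended to subsurfaces in \cite{LMRT24}. We know of no other proof.

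In this paper we deduce Theorem~\ref{Thm:Shadow} from an inequality in which
no geodesic appears. Write $\dC(X,Y)$ for the distance in $\cc$ between
systoles of $X$ and $Y$.

\begin{theorem} \label{Thm:Defect}
There is a constant $C$, depending only on $S$, such that for all
$X,Y,Z\in\T$,
\[
 \dC(X,Y)+\dC(Y,Z)-\dC(X,Z)
 \le C\big(\dL(X,Y)+\dL(Y,Z)-\dL(X,Z)\big)+C.
\]
\end{theorem}

As a result, Theorem~\ref{Thm:Shadow} also holds for paths that are geodesic
only up to an additive error (Remark~\ref{Rem:Rough}). The proof uses no
laminations, Lipschitz maps or twisting estimates, and it does not use the
hyperbolicity of $\cc$. The results we quote are the classical ones stated
in Section~\ref{Sec:Background}.

\subsection*{Outline of the proof}

Let $\gamma$ and $\beta$ be systoles of $X$ and $Y$, and suppose that a
curve $\lambda$ is stretched from $X$ to $Y$ by nearly the largest possible
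factor $R$. We show that $\gamma$ lies near every geodesic of $\cc$ from
$\lambda$ to $\beta$ (Proposition~\ref{Prop:Key}). Two applications of this,
with the same $\lambda$, give Theorem~\ref{Thm:Defect}.

The argument takes place on the single surface $Y$, and consists of two
averages. On $Y$ the curve $\gamma$ has length $O(R)$, and it crosses
$\lambda$ only $O(\ell_Y(\lambda)/R)$ times. Averaging along $\lambda$, we
find an arc $\omega\subset\lambda$ that is much longer than $\gamma$ but
crosses it a bounded number of times. Averaging over short geodesic
segments, we then find one that crosses $\omega$ three times and misses
$\gamma$ (Section~\ref{Sec:Hyperbolic}). This segment and $\omega$ together
produce a curve close to $\gamma$. A standard surgery argument places that
curve near the geodesic from $\lambda$ to $\beta$
(Section~\ref{Sec:Between}). These steps are assembled in
Section~\ref{Sec:Shadow}.

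\subsection*{Acknowledgement}

Section~\ref{Sec:Between} adapts known arguments, and is included so that
the proof is complete for all surfaces. Lemma~\ref{Lem:Surgery} is modeled
on the slim triangle lemma for the bicorn curves of Przytycki and Sisto
\cite[Lemma 2.6]{PS15}, which descend from the unicorn arcs of \cite{HPW15}.
Surgery at three intersection points also appears in \cite{Ras17}. The proof
of Theorem~\ref{Thm:Between} is the bisection argument of
\cite[Proposition 3.1]{Bow14} and \cite[Proposition 4.2]{HPW15}; for bicorns
on closed surfaces see \cite[Proposition 3.4]{CJM20}. The idea that a bound
such as \eqref{Eqn:Product} should locate a curve along a line in $\cc$
comes from Bowditch \cite{Bow06}, who works with intersection numbers
against two weighted curves.

\section{Background} \label{Sec:Background}

\subsection{Notation}

Fix $S$ as in Theorem~\ref{Thm:Shadow}. Constants that depend only on $S$
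are called \emph{universal}. The notation $A\prec B$ stands for $A\le CB+C$
with $C$ universal. An \emph{arc} is compact and embedded, while a geodesic
\emph{segment} may cross itself. To \emph{cross} is to meet transversely.

\subsection{Curve graph}

A \emph{curve} is the free homotopy class of a simple closed curve that is
essential, that is, does not bound a disk with at most one puncture. On a
hyperbolic surface we identify a curve with its geodesic representative, so
that distinct curves $\alpha$ and $\beta$ cross exactly $\I(\alpha,\beta)$
times.

The graph $\cc$ has the curves as vertices. Distinct curves are adjacent
when their intersection number is the least possible on $S$. This number is
$1$ for the once-punctured torus, $2$ for the four-punctured sphere, and $0$
otherwise. The path metric $\dC$ satisfies
\begin{equation} \label{Eqn:Distance}
 \dC(\alpha,\beta)\le 2+2\log_2\big(1+\I(\alpha,\beta)\big);
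\end{equation}
see \cite[Lemma 2.1]{Hem01} and \cite{Sch06}. For the two exceptional
surfaces $\cc$ is the Farey graph, and \eqref{Eqn:Distance} follows from the
Euclidean algorithm.

\subsection{Short curves and collars}

Points of $\T$ are marked complete hyperbolic structures of finite area, and
$\ell_X$ denotes length on $X\in\T$. A \emph{systole} of $X$ is a shortest
curve. By Bers' theorem and the collar lemma
\cite[Chapters 4 and 5]{Bus92}, there are universal constants $\epsilon_B$
and $0<\delta_B\le 1/2$ such that a systole $\beta$ of any $X$ has length at
most $\epsilon_B$, and distinct lifts of $\beta$ to $\HH$ are more than
$\delta_B$ apart. Hence a geodesic segment of length at most $\delta_B$
crosses $\beta$ at most once, and every curve $\alpha$ satisfies
\begin{equation} \label{Eqn:Collar}
 \I(\alpha,\beta)\le \ell_X(\alpha)/\delta_B.
\end{equation}

\subsection{Thurston metric}

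By \cite[Theorem 8.5]{Thu86}, the Thurston metric is given by
\begin{equation} \label{Eqn:Thurston}
 \dL(X,Y)=\sup_\alpha\,\log\frac{\ell_Y(\alpha)}{\ell_X(\alpha)},
\end{equation}
the supremum being over all curves. It is non-negative and satisfies the
triangle inequality. A \emph{Thurston geodesic} is a path
$\GL\colon[0,T]\to\T$ with $\dL(\GL(s),\GL(t))=t-s$ whenever $s\le t$.

\subsection{Shadow map}

For each $X$ choose a systole $\pi(X)$, and set
$\dC(X,Y)=\dC(\pi(X),\pi(Y))$. The \emph{shadow} of $\GL$ is $\pi\circ\GL$.
By \eqref{Eqn:Collar} and \eqref{Eqn:Thurston}, systoles of $X$ and $Y$
intersect at most $e^{\dL(X,Y)}\epsilon_B/\delta_B$ times, so
\eqref{Eqn:Distance} gives
\begin{equation} \label{Eqn:Lipschitz}
 \dC(X,Y)\prec\dL(X,Y).
\end{equation}
In particular, the choice of systoles affects distances only by a universal
additive error.

\section{Hyperbolic geometry} \label{Sec:Hyperbolic}

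In this section and the next we work on a fixed surface $Y\in\T$. The first
lemma deals with the cusps.

\begin{lemma} \label{Lem:Cusp}
Let $\lambda$ be a curve on $Y$.
\begin{enumerate}
\item A peripheral loop based at a point of $\lambda$ has length greater
than $1$.
\item If a geodesic arc $b$ crosses an arc $a\subset\lambda$ three times,
then $a\cup b$ is not contained in a disk with at most one puncture.
\end{enumerate}
\end{lemma}

\begin{proof}
Normalize a parabolic deck transformation to be $\phi(z)=z+1$ in the upper
half-plane. A lift $\widetilde\lambda$ of $\lambda$ is then a semicircle. It
does not cross its image under $\phi$, so its Euclidean diameter is at most
$1$. Thus every $z\in\widetilde\lambda$ has $\operatorname{Im}z\le1/2$, and
$d_\HH(z,\phi(z))\ge2\sinh^{-1}(1)>1$. This proves (1). It also shows that
the geodesics $\phi^k(\widetilde\lambda)$, $k\in\mathbb Z$, bound pairwise
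disjoint half-planes.

Suppose that (2) fails, and take a component of the preimage of the disk in
$\HH$. Its stabilizer is trivial or generated by a parabolic $\phi$, and
permutes transitively the lifts of $a$ in this component. A lift
$\widetilde b$ of $b$ in the component crosses these lifts three times. Two
geodesics of $\HH$ cross at most once, so $\widetilde b$ crosses three
different geodesics $\phi^k(\widetilde\lambda)$. But a complete geodesic
that enters a half-plane has one of its two ends there, so it cannot enter
three disjoint ones.
\end{proof}

The next lemma contains all of the geometry in the proof. Set
$M=3\pi^2|\chi(S)|/\delta_B$.

\begin{lemma} \label{Lem:Crofton}
Let $\lambda$ and $\gamma$ be distinct curves on $Y$, and let
$\omega\subset\lambda$ be an arc with $\ell_Y(\omega)\ge2\ell_Y(\gamma)+M$.
Then one of the following is disjoint from $\gamma$:
\begin{enumerate}
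\item an essential simple loop of length at most $\delta_B$;
\item a geodesic arc $b$ of length at most $\delta_B$ that crosses $\omega$
at its two endpoints and at exactly one other point.
\end{enumerate}
\end{lemma}

\begin{proof}
For a unit tangent vector $v$, let $N_\omega(v)$ and $N_\gamma(v)$ count the
crossings with $\omega$ and $\gamma$ of the geodesic segment of length
$\delta_B$ starting at $v$. We recall Crofton's computation of their means
(see \cite{San76}). A vector $v$, together with a crossing of its segment
with $\omega$, is determined by the position $x\in\omega$, the angle
$\theta\in[0,2\pi)$ and the time $u\in[0,\delta_B]$ of the crossing. In these
coordinates the Liouville measure, which is invariant under the geodesic
flow, is $|\sin\theta|\,dx\,d\theta\,du$. So $N_\omega$ has integral
$4\delta_B\ell_Y(\omega)$, and likewise for $N_\gamma$. The total measure is
$2\pi\operatorname{area}(Y)=4\pi^2|\chi(S)|$. Hence the mean of
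$N_\omega-2N_\gamma$ is
\[
 \frac{\delta_B}{\pi^2|\chi(S)|}\big(\ell_Y(\omega)-2\ell_Y(\gamma)\big)\ge3.
\]
Almost every segment is transverse to $\lambda$ and $\gamma$ and avoids
$\lambda\cap\gamma$. Choose such a segment with $N_\omega\ge2N_\gamma+3$. The
curve $\gamma$ cuts it into at most $N_\gamma+1$ pieces, so some piece
crosses $\omega$ at least three times. Let $b$ be the part of that piece
between its first and third crossings.

If $b$ is embedded, we have (2). Otherwise $b$ contains a simple geodesic
loop, which cannot be null-homotopic. Following $b$ from an endpoint to the
loop, around it, and back gives a loop based on $\lambda$ of length at most
$2\delta_B\le1$. By Lemma~\ref{Lem:Cusp}(1) it is not peripheral, and we
have (1).
\end{proof}

\section{A notion of lying between two curves} \label{Sec:Between}

The purpose of this section is to show that a curve made from an arc of
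$\alpha$ and an arc of $\beta$ is close to every geodesic from $\alpha$ to
$\beta$ in $\cc$. We ask the two arcs to cross three times, because two
crossings may enclose nothing but a puncture.

\begin{definition}
A finite graph in $Y$ \emph{supports} a curve $\sigma$ if $\sigma$ is freely
homotopic to a closed edge path that uses each edge at most twice.

A \emph{triple} is a pair $(a,b)$ of geodesic arcs, at least one of them
contained in a curve, that cross at exactly three points and have their
endpoints among these points. We regard it as the graph $a\cup b$, which has
three vertices and four edges.

For curves $\alpha$ and $\beta$, let $B(\alpha,\beta)$ consist of $\alpha$,
$\beta$, and all curves supported by triples $(a,b)$ with $a\subset\alpha$
and $b\subset\beta$.
\end{definition}

\begin{theorem} \label{Thm:Between}
There is a universal constant $D$ such that $B(\alpha,\beta)$ lies in the
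$D$--neighborhood of every geodesic from $\alpha$ to $\beta$ in $\cc$.
\end{theorem}

The proof needs two lemmas.

\begin{lemma} \label{Lem:Essential}
Every triple supports a curve.
\end{lemma}

\begin{proof}
A regular neighborhood $N$ of the triple has Euler characteristic $-1$, so
it is a one-holed torus or a pair of pants. In the first case, an embedded
cycle of the graph is nonzero in $H_1(N)$, hence non-separating, hence
essential. In the second case, each component of $\partial N$ follows each
edge at most twice, so it suffices to show that one of them is essential.
If none is, each bounds a disk with at most one puncture. By
Lemma~\ref{Lem:Cusp}(2), none of these disks contains $N$. Then $S$ is the
union of $N$ and the three disks, and is a sphere with at most three
punctures. This contradicts $3g+p\ge4$.
\end{proof}

\begin{lemma} \label{Lem:Surgery}
There is a universal integer $H$ with the following property. Let $\sigma$
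be supported by a triple $(a,b)$, and let $\eta$ be any curve. Then $\sigma$
is within distance $H$ either of $\eta$, or of a curve supported by a triple
$(a',c)$ or $(c,b')$, where $a'\subset a$, $b'\subset b$ and $c\subset\eta$.
\end{lemma}

\begin{proof}
If $\eta$ contains $a$ or $b$, the triple $(a,b)$ already has the required
form. So assume that $\eta$ is transverse to both. If $\eta$ meets each of
$a$ and $b$ at most twice, set $c=\sigma'=\eta$. Otherwise, let $c$ be a
shortest arc of $\eta$ containing three points of $a$ or three points of
$b$, say of $a$. By minimality, $c$ meets $a$ exactly three times, including
at both its endpoints, and meets $b$ at most three times. So $(a',c)$ is a
triple for some $a'\subset a$. By Lemma~\ref{Lem:Essential} it supports a
curve $\sigma'$.

In either case each of $a$, $b$, $c$ meets the other two in at most six
points. Thus $a\cup b\cup c$ is a graph with at most $15$ edges, and it
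supports both $\sigma$ and $\sigma'$. Thicken its vertices to disks and its
edges to bands. Draw the two edge paths as disjoint strands in the bands,
joined by chords in the disks. Each path has at most $30$ chords, and two
chords cross at most once. Hence $\I(\sigma,\sigma')\le900$, and
\eqref{Eqn:Distance} bounds $\dC(\sigma,\sigma')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Between}]
We may assume $\alpha\ne\beta$. Let
$\alpha=\alpha_0,\dots,\alpha_n=\beta$ be a geodesic. For $j<k$, write
$B_{j,k}=B(\alpha_j,\alpha_k)$, and let $D_{j,k}$ be the largest distance
from a point of $B_{j,k}$ to the set $\{\alpha_j,\dots,\alpha_k\}$. By
Lemma~\ref{Lem:Surgery}, for $j<l<k$,
\begin{equation} \label{Eqn:Slim}
 B_{j,k}\ \text{ lies in the $H$--neighborhood of }\ B_{j,l}\cup B_{l,k}.
\end{equation}
Adjacent curves cross at most twice and so form no triple, which means that
$D_{j,j+1}=0$. Repeated bisection using \eqref{Eqn:Slim} now gives
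\begin{equation} \label{Eqn:Bisect}
 D_{j,k}\le H\lceil\log_2(k-j)\rceil.
\end{equation}

Let $E=\max_{j<k}D_{j,k}$. Choose $j<k$ and $\sigma\in B_{j,k}$ realizing
$E$, and choose $m\in[j,k]$ with $\dC(\sigma,\alpha_m)=E$. Set
\[
 r=2E+2H+1,\qquad j'=\max(j,m-r),\qquad k'=\min(k,m+r).
\]
Apply \eqref{Eqn:Slim} at $j'$ if $j'>j$, and then at $k'$ if $k'<k$. We
obtain a curve $\sigma'$ within $2H$ of $\sigma$ that lies in $B_{j',k'}$,
or in $B_{j,j'}$ with $j'=m-r$, or in $B_{k',k}$ with $k'=m+r$. In the last
two cases $\sigma'$ is within $E$ of some $\alpha_l$ with $|l-m|\ge r$. This
is impossible, since then $|l-m|=\dC(\alpha_l,\alpha_m)\le E+2H+E<r$.
Therefore $\sigma'\in B_{j',k'}$, and by \eqref{Eqn:Bisect}
\[
 E\le 2H+D_{j',k'}\le 2H+H\lceil\log_2(4E+4H+2)\rceil.
\]
This bounds $E$, and hence $D_{0,n}$, in terms of $H$ alone.
\end{proof}

\section{Shadow to the curve graph} \label{Sec:Shadow}

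\subsection{Stretched curves}

For a curve $\lambda$ and $X,Y\in\T$, define
\[
 \Delta_\lambda(X,Y)=\dL(X,Y)-\log\frac{\ell_Y(\lambda)}{\ell_X(\lambda)}.
\]
By \eqref{Eqn:Thurston} this is non-negative, and it is small when $\lambda$
is stretched almost maximally.

\begin{proposition} \label{Prop:Key}
Let $\gamma=\pi(X)$ and $\beta=\pi(Y)$. For every curve $\lambda$,
\[
 \dC(\lambda,\gamma)+\dC(\gamma,\beta)-\dC(\lambda,\beta)
 \prec\Delta_\lambda(X,Y).
\]
\end{proposition}

\begin{proof}
Write $\Delta=\Delta_\lambda(X,Y)$, and let $\Gamma$ be a geodesic from
$\lambda$ to $\beta$ in $\cc$. The left side is at most
$2\dC(\gamma,\Gamma)$, so it suffices to prove
$\dC(\gamma,\Gamma)\prec\Delta$. We may assume $\gamma\ne\lambda$.

Let $R=e^{\dL(X,Y)}\ge1$ and $L=(2\epsilon_B+M)R$. By \eqref{Eqn:Thurston}
we have $\ell_Y(\gamma)\le\epsilon_BR$, and so $L\ge2\ell_Y(\gamma)+M$. By
\eqref{Eqn:Collar} on $X$,
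\begin{equation} \label{Eqn:Product}
 \I(\lambda,\gamma)\,\frac{L}{\ell_Y(\lambda)}
 \le\frac{\ell_X(\lambda)}{\delta_B}\cdot
    \frac{(2\epsilon_B+M)R}{\ell_Y(\lambda)}
 =Ae^{\Delta},
 \qquad\text{where } A=\frac{2\epsilon_B+M}{\delta_B}.
\end{equation}
If $\ell_Y(\lambda)\le L$, then $\I(\lambda,\gamma)\le Ae^\Delta$, and
\eqref{Eqn:Distance} gives $\dC(\gamma,\lambda)\prec\Delta$ as desired.

Otherwise, realize all curves on $Y$. The left side of \eqref{Eqn:Product}
is the mean number of points of $\gamma$ on an arc of $\lambda$ of length
$L$. So some such arc $\omega$ crosses $\gamma$ at most $Ae^\Delta$ times.
Apply Lemma~\ref{Lem:Crofton} to $\omega$.

In case (1) we get a curve $\sigma$ with $\I(\sigma,\gamma)=0$ and, by
\eqref{Eqn:Collar}, $\I(\sigma,\beta)\le1$. Then $\dC(\gamma,\beta)$ is
universally bounded.

In case (2), the arc $b$ forms a triple with an arc $a\subset\omega$. By
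Lemma~\ref{Lem:Essential} this triple supports a curve $\sigma$. As $b$
misses $\gamma$, we have $\I(\sigma,\gamma)\le2Ae^\Delta$, and hence
$\dC(\gamma,\sigma)\prec\Delta$. Now apply Lemma~\ref{Lem:Surgery} with
$\eta=\beta$. The arc $b$ has length at most $\delta_B$, so it crosses
$\beta$ at most once, and there is no triple $(c,b')$ with $c\subset\beta$
and $b'\subset b$. Thus $\sigma$ is within $H$ of $B(\lambda,\beta)$. By
Theorem~\ref{Thm:Between}, it is within $H+D$ of $\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Defect}]
By \eqref{Eqn:Thurston}, there is a curve $\lambda$ with
$\Delta_\lambda(X,Z)\le1$. The logarithms of the length ratios add, so
\[
 \Delta_\lambda(X,Y)+\Delta_\lambda(Y,Z)
 \le\dL(X,Y)+\dL(Y,Z)-\dL(X,Z)+1.
\]
Proposition~\ref{Prop:Key} gives
\begin{align*}
 \dC(\lambda,\pi(X))+\dC(X,Y)-\dC(\lambda,\pi(Y))&\prec\Delta_\lambda(X,Y),\\
 \dC(\lambda,\pi(Y))+\dC(Y,Z)-\dC(\lambda,\pi(Z))&\prec\Delta_\lambda(Y,Z).
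\end{align*}
Add these, and use
$\dC(\lambda,\pi(Z))-\dC(\lambda,\pi(X))\le\dC(X,Z)$.
\end{proof}

\subsection{Reparametrization}

Call a map $t\mapsto\gamma_t$ from $[0,T]$ to $\cc$, with $T>0$, a
\emph{reparametrized $K$--quasi-geodesic} if there is an increasing
homeomorphism $h\colon[0,n]\to[0,T]$ such that
\[
 \frac{y-x}{K}-K\le\dC\big(\gamma_{h(x)},\gamma_{h(y)}\big)\le K(y-x)+K
 \qquad\text{for all } 0\le x\le y\le n.
\]
Here $h$ is onto, and the image in $\cc$ of each $h([x,x+1])$ has diameter
at most $2K$. So this implies the definition in \cite[Section 5.2]{LRT15},
with constant $2K$.

\begin{proof}[Proof of Theorem~\ref{Thm:Shadow}]
Let $\GL\colon[0,T]\to\T$ be a Thurston geodesic with $T>0$. Set
$\gamma_t=\pi(\GL(t))$ and $f(t)=\dC(\gamma_0,\gamma_t)$. Apply
Theorem~\ref{Thm:Defect} to $\GL(0)$, $\GL(s)$, $\GL(t)$. It gives a
universal $C\ge1$ such that
\begin{equation} \label{Eqn:Monotone}
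 f(t)-f(s)\le\dC(\gamma_s,\gamma_t)\le f(t)-f(s)+C
 \qquad\text{for all } s\le t.
\end{equation}
By \eqref{Eqn:Lipschitz}, after enlarging $C$ we also have
$|f(t)-f(s)|\le C$ when $|t-s|\le1$.

It remains to use $f/C$ as the new parameter. Subdivide $[0,T]$ into
intervals of length at most $1$, and let
$n=\max\big(1,\lfloor f(T)/C\rfloor\big)$. For $0\le j<n$, let $t_j$ be the
first subdivision point with $f(t_j)\ge Cj$; then $f(t_j)<C(j+1)$. Set
$t_n=T$. We obtain $0=t_0<\dots<t_n=T$ with $|f(t_j)-Cj|\le C$ for all $j$.
Let $h$ be the piecewise linear homeomorphism with $h(j)=t_j$. For
$x\in[j,j+1]$, \eqref{Eqn:Monotone} gives
$f(t_j)-C\le f(h(x))\le f(t_{j+1})+C$, and so $|f(h(x))-Cx|\le3C$. Using
\eqref{Eqn:Monotone} once more,
\[
 \big|\dC\big(\gamma_{h(x)},\gamma_{h(y)}\big)-C(y-x)\big|\le7C
 \qquad\text{for all } x\le y.
\]
The theorem holds with $K=7C$.
\end{proof}

\begin{remark} \label{Rem:Rough}
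Suppose only that $|\dL(\GL(s),\GL(t))-(t-s)|\le\kappa$ for all $s\le t$.
Then the defect in the triangle inequality for $\GL(0)$, $\GL(s)$, $\GL(t)$
is at most $3\kappa$. The same proof shows that the shadow of $\GL$ is a
reparametrized $K$--quasi-geodesic with $K\prec\kappa$.
\end{remark}

\begin{thebibliography}{LMRT24}

\bibitem[Bow06]{Bow06}
B.~H.~Bowditch.
Intersection numbers and the hyperbolicity of the curve complex.
{\em J. Reine Angew. Math.}, 598:105--129, 2006.

\bibitem[Bow14]{Bow14}
B.~H.~Bowditch.
Uniform hyperbolicity of the curve graphs.
{\em Pacific J. Math.}, 269(2):269--280, 2014.

\bibitem[Bus92]{Bus92}
P.~Buser.
{\em Geometry and spectra of compact Riemann surfaces}.
Progress in Mathematics 106, Birkh\"auser, 1992.

\bibitem[CDR12]{CDR12}
Y.-E.~Choi, D.~Dumas, and K.~Rafi.
Grafting rays fellow travel Teichm\"uller geodesics.
{\em Int. Math. Res. Not. IMRN}, (11):2445--2492, 2012.

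\bibitem[CJM20]{CJM20}
H.~Chang, X.~Jin, and W.~W.~Menasco.
Origami edge-paths in the curve graph.
{\tt arXiv:2008.09179}, 2020.

\bibitem[CRS08]{CRS08}
Y.-E.~Choi, K.~Rafi, and C.~Series.
Lines of minima and Teichm\"uller geodesics.
{\em Geom. Funct. Anal.}, 18(3):698--754, 2008.

\bibitem[Hem01]{Hem01}
J.~Hempel.
3-manifolds as viewed from the curve complex.
{\em Topology}, 40(3):631--657, 2001.

\bibitem[HPW15]{HPW15}
S.~Hensel, P.~Przytycki, and R.~C.~H.~Webb.
1-slim triangles and uniform hyperbolicity for arc graphs and curve graphs.
{\em J. Eur. Math. Soc.}, 17:755--762, 2015.

\bibitem[LMRT24]{LMRT24}
A.~Lenzhen, B.~Modami, K.~Rafi, and J.~Tao.
Thurston geodesics: no backtracking and active intervals.
{\tt arXiv:2408.01632}, 2024.

\bibitem[LRT15]{LRT15}
A.~Lenzhen, K.~Rafi, and J.~Tao.
The shadow of a Thurston geodesic to the curve graph.
{\em J. Topol.}, 8(4):1085--1118, 2015. {\tt arXiv:1405.1465}.

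\bibitem[MM99]{MM99}
H.~A.~Masur and Y.~N.~Minsky.
Geometry of the complex of curves. I. Hyperbolicity.
{\em Invent. Math.}, 138(1):103--149, 1999.

\bibitem[PS15]{PS15}
P.~Przytycki and A.~Sisto.
A note on acylindrical hyperbolicity of mapping class groups.
{\tt arXiv:1502.02176}, 2015.

\bibitem[Ras17]{Ras17}
A.~J.~Rasmussen.
Uniform hyperbolicity of the graphs of nonseparating curves via bicorn
curves. {\tt arXiv:1707.08283}, 2017.

\bibitem[San76]{San76}
L.~A.~Santal\'o.
{\em Integral geometry and geometric probability}.
Addison-Wesley, 1976.

\bibitem[Sch06]{Sch06}
S.~Schleimer.
Notes on the complex of curves. Lecture notes, 2006.

\bibitem[Thu86]{Thu86}
W.~P.~Thurston.
Minimal stretch maps between hyperbolic surfaces.
Preprint, 1986. {\tt arXiv:math/9801039}.

\end{thebibliography}

\end{document}
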